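# Tractable RPA correlation energies for metallic slabs without a model dielectric function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A method is described for evaluating the zero-temperature correlation energy of a metallic slab in the random-phase approximation (RPA), with the full non-local Kohn-Sham response and a proved error bound. The response is expanded in products of two Green's functions, after which its determinant follows from a layer-by-layer recursion. For a slab or wire of fixed cross section, the cost is linear in the number of layers $N$ and polylogarithmic in the inverse error and the inverse level spacing. No band gap is needed. For a laterally infinite slab with an arbitrary potential, the cost is linear in $N$ at fixed error per layer. For jellium-type potentials, a fixed error in the total energy per unit area costs $N^{5/2}$ operations, up to logarithms, with all integrations included.

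## I. INTRODUCTION

Density-functional theory describes van der Waals (vdW) forces only if correlation is treated non-locally. The adiabatic-connection formula [1], evaluated in the RPA, does this at all separations and applies to metals. It is the usual benchmark for vdW functionals. It is also expensive, since it requires a dense determinant at each frequency.

Rydberg, Lundqvist, Langreth, and Dion [2] removed this expense for flat surfaces and slabs. They replaced the Kohn-Sham response by a plasmon-pole dielectric function that is local in the normal coordinate. The determinant on $N$ grid points then follows from a three-term recursion in $O(N)$ operations. The price is a fitted wave vector $q_\perp$, a deliberate violation of the Lifshitz limit, and an error that can be judged only against full RPA calculations [3,4]. For the non-local surface correlation energy they found an average deviation of 13 percent.

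We here show that the model dielectric function can be dispensed with. A recursion of linear cost exists for the full RPA, and its error can be made smaller than any prescribed tolerance.

Work since Ref. [2] has gone in two directions. General-geometry functionals retain a model response, either expanded to second order [5] or summed to all orders for coupled oscillators [6]. For the RPA itself, the cost has been reduced from quartic to cubic [7–9], also for metals [10]. Recent large-scale implementations remain cubic [11,12], even for one-dimensional chains [12]. Lower scaling has been observed with sparse or local-orbital methods [13,14], which rely on spatial decay that is slow in a metal. Stochastic methods [15] have a cost that grows as the inverse square of the statistical error. We know of no earlier deterministic method with a proved error bound and subcubic cost for the RPA energy of a metal at zero temperature.

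The key difficulty is that the response of a metal cannot be truncated at any fixed distance. We use instead the fact that it can be transmitted across a layer through a limited number of channels. The closest precedent is the work of Kressner and Šušnjara [16], who used off-diagonal low rank to compute spectral projectors of banded matrices with small gaps. We also draw on pole expansions [17], the product form of the response [18], recursive Green's functions [19], and the factorization of quasiseparable matrices [20]. What is added here is their application to the RPA determinant, a pole expansion for the laterally infinite slab, and bounds on the frequency and wave-vector integrations that hold uniformly in the thickness.

Section II treats the frequency integral, Sec. III the determinant, and Sec. IV the response. The two resulting cost bounds are stated in Sec. V. All results are analytical, and costs are counted in exact arithmetic operations.

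## II. GENERAL THEORY

We use Hartree units and a real-space grid divided into $N\ge2$ layers of $M$ sites. The Kohn-Sham Hamiltonian $H$ is real, symmetric, and block tridiagonal, with energies measured from the Fermi level. The Coulomb matrix $V$ is positive definite and has a block-tridiagonal inverse.

Let $\varepsilon_a$ and $\psi_a$ be the eigenvalues and real orthonormal eigenvectors of $H$. Put $\rho_{ab}=\psi_a\circ\psi_b$, where $\circ$ is the entrywise product. In terms of $\Pi(u)=-\chi_0(iu)$, the RPA correlation energy is

$$E_c=\int_0^\infty\frac{du}{2\pi}\,\Phi(u),\qquad \Phi=\log\det(1+V\Pi)-\mathrm{Tr}\,V\Pi, \tag{1}$$

$$\Pi=\sum_{ab}F(\varepsilon_a,\varepsilon_b)\,\rho_{ab}\rho_{ab}^T,\qquad F(x,y)=\frac{2[f(x)-f(y)](y-x)}{(y-x)^2+u^2}, \tag{2}$$

where $f(x)=1$ for $x<0$ and $f(x)=0$ otherwise. We consider two geometries.

*Finite cross section.* This covers a wire, or a slab in a periodic lateral supercell, with arbitrary atomic structure. Here $V$ may be the solution operator of a finite-difference Poisson equation with grounded ends. We are given a number $\gamma>0$ such that all $|\varepsilon_a|\ge\gamma$. It may be as small as the level spacing.

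*Infinite plane.* This is the geometry of Ref. [2]. Now $M=1$, $H$ acts on the normal coordinate $z_n=nh$, and the lateral motion is free. Equations (1) and (2) hold for each lateral wave vector $\mathbf k$, with $F$ and $V$ replaced by

$$F_k(x,y)=\int\frac{d^2p}{(2\pi)^2}F\Big(x+\frac{p^2}2,\;y+\frac{|\mathbf p+\mathbf k|^2}2\Big), \tag{3}$$

$$(V_k)_{mn}=\frac{2\pi}{k}e^{-kh|m-n|}=\int_{-\infty}^\infty dq\,\frac{2e^{iqh(m-n)}}{k^2+q^2}. \tag{4}$$

With $\xi=e^{-kh}$, the inverse $V_k^{-1}$ is $k/[2\pi(1-\xi^2)]$ times the tridiagonal matrix with diagonal $(1,1+\xi^2,\dots,1+\xi^2,1)$ and off-diagonal entries $-\xi$. The energy per area $E_c/A$ is the integral of Eq. (1) with measure $d^2k/(2\pi)^2$ over $k<k_c$. The cutoff $k_c$, like $h$, is part of the discretization.

Below, $C$ and $c$ denote positive constants that may change from line to line. They are absolute for a finite cross section. For the infinite plane they depend only on $h$, $k_c$, and an upper bound on $\|H\|$. The symbol $\tilde O$ omits powers of logarithms.

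Three facts are used repeatedly. First, completeness gives $\sum_{ab}\rho_{ab}\rho_{ab}^T=1$, so the $\rho_{ab}^T$ are the rows of an isometry. For any complex coefficients,

$$\Big\|\sum_{ab}F_{ab}\,\rho_{ab}\rho_{ab}^T\Big\|\le\max_{ab}|F_{ab}|. \tag{5}$$

Second, $d\Phi=\mathrm{Tr}\{[(V^{-1}+\Pi)^{-1}-V]\,d\Pi\}$, and the bracket lies between $-V$ and $0$ when $\Pi\ge0$. Hence

$$0\le\Phi[\Pi]-\Phi[\Pi']\le\mathrm{Tr}\,V(\Pi'-\Pi)\qquad\text{for }0\le\Pi\le\Pi'. \tag{6}$$

Integrating the same derivative from zero gives

$$\Phi=\int_0^1d\lambda\;\mathrm{Tr}\{[(V^{-1}+\lambda\Pi)^{-1}-V]\,\Pi\}. \tag{7}$$

Third, suppose a function is analytic and bounded by $B$ within distance $\ell/2$ of a straight segment ("panel") of length $\ell$. Then $q$-point Gauss-Legendre quadrature on the panel has error at most

$$C\ell B\,4^{-q}. \tag{8}$$

This is Theorem 19.3 of Ref. [21], with ellipse parameter 2.

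We now discretize the frequency integral. Collecting particle-hole transitions by their energy $\Delta$ gives

$$\Pi(u)=\int\frac{2\Delta}{\Delta^2+u^2}\,d\sigma(\Delta), \tag{9}$$

where the positive matrix measure $\sigma$ assigns $2\rho_{ab}\rho_{ab}^T$ to each transition. For the infinite plane, transitions are integrated with $d^2p/(2\pi)^2$. Let $s=\int\mathrm{Tr}\,V d\sigma$. For a finite cross section, $s\le\mathrm{Tr}\,V$ and $2\gamma\le\Delta\le2\|H\|$. For the infinite plane, occupied momenta are bounded, so $s\le C\,\mathrm{Tr}\,V_k\le CN/k$ and $\Delta\le C$. In both cases Eq. (6) gives $|\Phi|\le\mathrm{Tr}\,V\Pi$, and thus $\int_0^\infty|\Phi|\,du\le\pi s$.

Choose frequencies $u_0<u_1$ whose ratio is a power of 2. Replace $\Phi(u)$ by $\Phi(u_0)$ below $u_0$, drop it above $u_1$, and use $q$ Gauss points on each dyadic panel in between. The error in $\int\Phi\,du$ is at most

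$$\int\min\Big(\pi,\frac{2u_0^3}{\Delta^3}\Big)\mathrm{Tr}\,Vd\sigma+\frac{2\Delta_{\max}s}{u_1}+Cs\,4^{-q}\log\frac{u_1}{u_0}. \tag{10}$$

The first term follows by applying Eq. (6) to $\Pi(u_0)\le\Pi(u)$ and integrating Eq. (9) over $u<u_0$. The second follows from $|\Phi|\le2\Delta_{\max}s/u^2$.

For the third term, note that the neighborhood of each dyadic panel lies in the sector $|\arg u|\le\pi/6$. There $\mathrm{Re}(\Delta^2+u^2)\ge\sqrt2\,\Delta|u|$. So $X=V^{1/2}\Pi V^{1/2}$ has non-negative Hermitian part and trace norm at most $\sqrt2\,s/|u|$. Then $\|(1+\lambda X)^{-1}\|\le1$, and Eq. (7) shows that $\Phi$ is analytic with $|\Phi|\le2\sqrt2\,s/|u|$. Equation (8) gives $Cs4^{-q}$ per panel.

The weights of this rule are positive and sum to $u_1$. It remains to evaluate $\Phi$ at its nodes.

## III. METHOD FOR LAYERED GEOMETRIES

Suppose that $\Pi$ has the form (2) with a real kernel $F$, and that for all pairs of eigenvalues $x,y$

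$$\Big|F(x,y)-\mathrm{Re}\sum_{j=1}^J\frac{c_j}{(\alpha_j-x)(\beta_j-y)}\Big|\le\tau, \tag{11}$$

with non-real $\alpha_j$ and $\beta_j$. We show that $\Phi$ can then be found with error at most $2\tau\,\mathrm{Tr}\,V$ in $O(NJ^2M^5)$ operations.

Let $G(\zeta)=(\zeta-H)^{-1}$. Since

$$G(\alpha)\circ G(\beta)=\sum_{ab}\frac{\rho_{ab}\rho_{ab}^T}{(\alpha-\varepsilon_a)(\beta-\varepsilon_b)},$$

Eq. (5) shows that the real symmetric matrix

$$\hat\Pi=\tau+\mathrm{Re}\sum_jc_j\,G(\alpha_j)\circ G(\beta_j) \tag{12}$$

satisfies $\Pi\le\hat\Pi\le\Pi+2\tau$. By Eq. (6), using $\hat\Pi$ changes $\Phi$ by at most $2\tau\,\mathrm{Tr}\,V$. Moreover,

$$\Phi[\hat\Pi]=\mathcal D(1)-\mathcal D(0)-\mathcal D'(0),\qquad \mathcal D(\lambda)=\log\det K,\quad K=V^{-1}+\lambda\hat\Pi. \tag{13}$$

The matrix $K$ is dense, but we never form it. As shown in Appendix A, its blocks below the diagonal factorize as

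$$K_{mn}=C_mA_{m-1}\cdots A_{n+1}B_n\qquad(m>n). \tag{14}$$

Here $A_n$ is $r\times r$, $B_n$ is $r\times M$, and $C_n$ is $M\times r$, with $r=2JM^2+M$. These factors and the diagonal blocks $K_{nn}$ are found in time linear in $N$. Starting from $R_0=0$, we compute

$$\begin{aligned}D_n&=K_{nn}-C_nR_{n-1}C_n^T,\\ Y_n&=B_n-A_nR_{n-1}C_n^T,\\ R_n&=A_nR_{n-1}A_n^T+Y_nD_n^{-1}Y_n^T.\end{aligned} \tag{15}$$

The $D_n$ are the pivots of block Gaussian elimination of $K$ (Appendix A). They are therefore real and positive definite, and

$$\mathcal D(\lambda)=\sum_{n=1}^N\log\det D_n. \tag{16}$$

Applying $A_n$ to a vector takes $O(rM)$ operations, so each step of Eq. (15) takes $O(r^2M)$. The derivative $\mathcal D'(0)$ is obtained by differentiating the recursion term by term, which multiplies the cost by a constant. This proves the claim.

For tridiagonal $K$, Eq. (15) is equivalent to the three-term recursion of Ref. [2]. The additional channels carry the non-locality of the response across each layer.

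## IV. APPROXIMATE RESPONSE FUNCTION

We now construct the expansion (11). Its parameters are quadrature nodes and weights, and none is fitted.

*Finite cross section.* By residues,

$$F(x,y)=-\frac1\pi\,\mathrm{Re}\int_{-\infty}^\infty\frac{d\omega}{(i\omega-x)(i\omega+iu-y)}. \tag{17}$$

For $\Omega\ge2u$, the region $|\omega|>\Omega$ contributes at most $C/\Omega$, so we take $\Omega=\max(2u,C/\tau)$. Divide $[-\Omega,\Omega]$ into panels, with $0$ and $-u$ among the end points. Require each length to satisfy $\ell\le\max(\gamma,d)$, where $d$ is the distance of the panel from $\{0,-u\}$. Doubling the lengths outward from these two points achieves this with $n_\omega=O(\log(2+\Omega/\gamma))$ panels.

The poles, $\omega=-ix$ and $\omega=-u-iy$, are at least $\max(\gamma,d)$ away from the panel. Within distance $\ell/2$ of it, the integrand is thus bounded by $4/(\ell\gamma)$. By Eq. (8), each panel contributes an error of at most $C4^{-q}/\gamma$. We obtain Eq. (11), with $\alpha_j=i\omega_j$, $\beta_j=i\omega_j+iu$, and

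$$J=O\Big(n_\omega\log\Big(2+\frac{n_\omega}{\tau\gamma}\Big)\Big). \tag{18}$$

The level spacing enters only through logarithms.

*Infinite plane.* Split Eq. (3) into its $f(x)$ and $f(y)$ terms, and substitute $\mathbf p\to-\mathbf p-\mathbf k$ in the second. This gives $F_k=2\,\mathrm{Re}[I(x,y)+I(y,x)]$. Here $I=0$ for $x\ge0$, while for $x<0$ it is an integral over a Fermi disk of radius $P_x=\sqrt{-2x}$. Doing the integral perpendicular to $\mathbf k$, we have $I(x,y)=\mathcal J(P_x,y)$, with

$$\mathcal J(P,y)=\frac{P^2}{2\pi^2}\int_{-1}^1\frac{\sqrt{1-t^2}\,dt}{y-\beta},\qquad \beta=-\frac{P^2}2-\frac{k^2}2-kPt+iu. \tag{19}$$

Since $\rho_{ab}=\rho_{ba}$, the kernel $4\,\mathrm{Re}\,I$ gives the same $\Pi$ as $F_k$. It suffices to expand $I$.

Put $\bar u=\min(u,1)$, $\nu=c\bar u$, and $P_1=\sqrt{2\|H\|}+1$, where any upper bound may be used for $\|H\|$. For small enough $c$, we have $\mathrm{Im}\,\beta\ge u/2$ whenever $|\mathrm{Im}\,P|\le2\nu$ and $|P|\le2P_1$. In that region $\mathcal J$ is analytic in $P$, with $|\mathcal J|\le C|P|^2/u$.

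Let $\Gamma$ be the positively oriented boundary of the region

$$0\le\mathrm{Re}\,P\le P_1,\qquad|\mathrm{Im}\,P|\le\min(\nu,\tfrac12\mathrm{Re}\,P).$$

With $\alpha=-P^2/2$,

$$I(x,y)=\oint_\Gamma\frac{dP}{2\pi i}\,\frac{P\,\mathcal J(P,y)}{x-\alpha}. \tag{20}$$

Indeed, for $x<0$ the contour encloses the single pole $P_x$. For $x>0$ the poles are imaginary and lie outside, and for $x=0$ there is none. Equation (20) thus produces the sharp Fermi surface with no condition on the spectrum.

A point $P$ on $\Gamma$ is at least $c\min(|P|,\nu)$ away from both poles $\pm\sqrt{-2x}$. Use panels whose lengths are a small fixed fraction of $\min(|P|,\nu)$, with $P_1$ among the end points. In their neighborhoods the integrand is bounded by $C/\bar u^3$. Omitting the piece $|P|<c\tau\bar u^3$ leaves $O(1/\bar u+L)$ panels, where $L=\log(2+1/(\tau\bar u))$. By Eq. (8), $O(L)$ nodes per panel suffice. At each node $\alpha$ is non-real.

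Now fix a node $P$, and let $t$ range over the half strip $|\mathrm{Re}\,t|<1$, $\mathrm{Im}\,t<0$. Because $\mathrm{Re}\,P>0$,

$$\mathrm{Im}\,\beta\ge u-|\mathrm{Im}\,\alpha|-k|\mathrm{Im}\,P|\ge u/2. \tag{21}$$

The integrand of Eq. (19) is therefore analytic in the half strip, and bounded by $C/u$ for $|t|\le2$. Deform the path to the two segments $-1\to-i\to1$. Grade the panels geometrically toward $\pm1$, omitting end pieces of length $c\tau\bar u^3$. This takes $O(L)$ panels of $O(L)$ nodes each. The total weight with which these errors enter Eq. (20) is at most $C/\bar u^2$, so they too sum to less than $c\tau$.

Combining the two quadratures gives Eq. (11), uniformly in $k\le k_c$, with

$$J=O(L^4/\bar u). \tag{22}$$

This bound does not depend on $N$.

## V. RESULTS

**Result 1 (finite cross section).** *Let $0<\eta<\mathrm{Tr}\,V$ and $\Lambda=\log(2+\|H\|/\gamma+\mathrm{Tr}\,V/\eta)$. The RPA correlation energy can be computed deterministically, with absolute error at most $\eta$, in*

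$$O(NM^5\Lambda^6) \tag{23}$$

*operations.*

To prove this, take $u_0=c\gamma(\eta/\mathrm{Tr}\,V)^{1/3}$, take $u_1$ of order $\|H\|\,\mathrm{Tr}\,V/\eta$, and take $q=O(\Lambda)$. With suitable constants, each term of Eq. (10) is below $\eta$. There are $O(\Lambda^2)$ frequency nodes.

At each node, choose $\tau=\eta/(2u_1\mathrm{Tr}\,V)$. The weighted sum of the evaluation errors is then at most $\eta$. The four errors, divided by $2\pi$, total less than $\eta$. Equation (18) gives $J=O(\Lambda^2)$, so each node costs $O(NM^5\Lambda^4)$, which proves Eq. (23).

When $1/\gamma$, $1/\eta$, $\|H\|$, and $\mathrm{Tr}\,V$ are bounded by powers of $N$, the cost at fixed $M$ is $O(N\log^6N)$. Dense methods cost $(NM)^3$ per frequency, so the new bound is smaller once $N$ exceeds $M$ by logarithmic factors. The tolerance applies to the total energy. Surface energies and vdW interaction energies, which are small differences of extensive quantities, are thus obtained at the same order of cost.

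**Result 2 (infinite plane).** *Let the potential be arbitrary, let $0<u_0\le1/2$, and define*

$$Z=\sum_{\varepsilon_a<0}(|\varepsilon_a|+u_0)^{-1/2}. \tag{24}$$

*Then $E_c/A$ can be computed deterministically with error at most*

$$C(N+Z)\,u_0^2\log(1/u_0) \tag{25}$$

*in $O(Nu_0^{-3}\log^C(1/u_0))$ operations.*

For the proof, first discard $k<k_{\min}=u_0^2k_c$. Since $\int|\Phi|\,du\le CN/k$, this introduces an error of at most $CNu_0^2$.

Next apply the frequency rule, with $u_1$ of order $u_0^{-2}$ and $q=O(\log(1/u_0))$. After integration over $\mathbf k$, the last two terms of Eq. (10) are at most $CNu_0^2$. Appendix C shows that the first is at most $CZu_0^2\log(1/u_0)$.

At each of the $\tilde O(1)$ frequency nodes, Appendix B provides a $k$ quadrature with $\tilde O(1/\bar u)$ nodes and error at most $Nu_0^4$. At each pair $(k,u)$, use Secs. III and IV with $\tau=u_0^4$, at cost $\tilde O(N/\bar u^2)$. The evaluation error $2\tau\,\mathrm{Tr}\,V_k$ sums over $k$ to at most $CNu_0^4$. The frequency weights sum to $u_1$, so these last two errors contribute at most $CNu_0^2$. Since $\bar u\ge u_0$, the total cost is as stated.

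Result 2 has two consequences. First, $Z\le Nu_0^{-1/2}$ always. For every potential, an error $\delta$ per layer therefore costs $\tilde O(N\delta^{-2})$, and the cost is strictly linear in $N$ at fixed $\delta$.

Second, $Z$ is much smaller for potentials of jellium type. By this we mean that $H$ is the three-point kinetic energy plus a potential with these properties:

- It consists of a bounded number of constant pieces, plus a remainder bounded by $C(1+d_n)^{-2}$, where $d_n$ is the distance from the nearest step.
- The Fermi level stays a fixed distance from the band edges of the constant pieces.

This allows for surface barriers, Friedel tails, and two slabs at any separation. The constants may now also depend on these bounds.

Fix $0<e\le1$. Cut the bonds at the steps, and remove the remainder on the $O(e^{-1/2})$ sites where it exceeds $e$. This changes $H$ by a matrix of rank $O(e^{-1/2})$. What is left differs by at most $e$ in norm from a direct sum of uniform chains, which has $O(1+Ne)$ eigenvalues in $[-2e,2e]$. Hence $H$ has $O(Ne+e^{-1/2})$ eigenvalues in $[-e,e]$. Summing Eq. (24) over the ranges $e=2^ju_0$ gives

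$$Z\le C(N+1/u_0). \tag{26}$$

Choose $u_0$ equal to $(\eta/N)^{1/2}$ up to logarithms. For $1/N\le\eta\le1$, an absolute error $\eta$ in the energy per area of the whole slab is then reached in

$$\tilde O(N^{5/2}\eta^{-3/2}) \tag{27}$$

operations. This count includes every frequency and wave vector. At fixed $\eta$ it grows more slowly than the $N^3$ cost of one dense Gaussian elimination.

## VI. CONCLUDING REMARKS

In summary, the linear-cost determinant recursion of Ref. [2] has been extended from a local model dielectric function to the full Kohn-Sham response of a metal. The fitted parameter is gone, and the deviation from the RPA is bounded at every separation, including overlap. For a finite cross section, the method also allows arbitrary lateral structure and converges faster than any power of the cost.

The limits of these results should be noted. The input is the Kohn-Sham potential rather than the density, and the error is measured from the RPA energy of the discretized problem. The factor $M^5$ means that nothing is gained for samples that are large in all three directions. For the infinite plane the dependence on the tolerance is algebraic, and we do not claim that the exponents are optimal. The method has not been implemented, so its rounding behavior and its crossover with existing codes remain to be determined.

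## APPENDIX A: DETAILS OF THE DETERMINANT RECURSION

Write $T_n=H_{n+1,n}$. For non-real $\zeta$, define [19]

$$g_n=(\zeta-H_{nn}-T_n^Tg_{n+1}T_n)^{-1},\qquad l_n=(\zeta-H_{nn}-T_{n-1}l_{n-1}T_{n-1}^T)^{-1},$$

omitting terms that refer to layers $0$ or $N+1$. These are corner blocks of the resolvents of $H$ restricted to the layers $\ge n$ and $\le n$. They therefore exist and have norm at most $1/|\mathrm{Im}\,\zeta|$. Eliminating the layers on both sides of $n$ gives

$$G_{nn}=(g_n^{-1}-T_{n-1}l_{n-1}T_{n-1}^T)^{-1}.$$

For $m>n$, block rows $m,\dots,N$ of $(\zeta-H)G=1$ give $G_{mn}=X_mG_{m-1,n}$, with $X_m=g_mT_{m-1}$. Thus

$$G_{mn}=X_m\cdots X_{n+1}G_{nn}. \tag{A1}$$

All these blocks cost $O(NM^3)$ per value of $\zeta$. The product $X_m\cdots X_{n+1}$ is a resolvent block times $T_n$, so it does not grow exponentially with $m-n$.

Let $U$ be the $M^2\times M$ matrix with $Ue_i=e_i\otimes e_i$. Then $X\circ Y=U^T(X\otimes Y)U$ for any $M\times M$ matrices. By Eq. (A1), $G(\alpha)\circ G(\beta)$ has the form (14), with

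$$A_n=X_n(\alpha)\otimes X_n(\beta),\qquad C_n=U^TA_n,\qquad B_n=[G_{nn}(\alpha)\otimes G_{nn}(\beta)]\,U. \tag{A2}$$

The matrix $V^{-1}$ has the same form, with $A_n=0$, $B_n=1$, and $C_n=(V^{-1})_{n,n-1}$. We set $A_1=0$ and $C_1=0$ throughout.

A linear combination of such matrices is represented by placing the $A_n$ on a block diagonal, stacking the $B_n$, and concatenating the $C_n$ with their coefficients. Writing each real part in Eq. (12) as half the sum of two conjugate terms gives $r=2JM^2+M$. Each Kronecker block acts on a vector through two $M\times M$ matrix products, so $A_n$ is applied in $O(rM)$ operations.

To verify Eq. (15), put $O_{mn}=C_mA_{m-1}\cdots A_{n+1}$ for $m>n$. Then $K_{mn}=O_{mn}B_n$, $O_{n,n-1}=C_n$, and $O_{m,n-1}=O_{mn}A_n$. We claim that eliminating layers $1,\dots,n$ leaves the Schur complement

$$K^{(n)}_{mm'}=K_{mm'}-O_{mn}R_nO_{m'n}^T\qquad(m,m'>n). \tag{A3}$$

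This holds for $n=0$. If it holds for $n-1$, then $K^{(n-1)}_{nn}=D_n$ and $K^{(n-1)}_{mn}=O_{mn}Y_n$. The next elimination subtracts $O_{mn}Y_nD_n^{-1}Y_n^TO_{m'n}^T$, which gives Eq. (A3) with the $R_n$ of Eq. (15). Ordinary transposes are used, since $K$ is real and symmetric even though its factors are complex. The determinant is the product of the pivot determinants, which is Eq. (16).

## APPENDIX B: DETAILS ON THE WAVE-VECTOR INTEGRATION

We show that $\Phi_k(u)$ is analytic in $k$ within a distance $ck\bar u$ of the real axis. The first step is a bound on $\Pi_k$ for complex $k$ that does not diverge at small $k$ or $u$.

Let $I_+=I$, and let $I_-$ be the same expression with $u\to-u$. For real $k$,

$$\Pi_k=2\sum_{ab}[I_+(\varepsilon_a,\varepsilon_b)+I_-(\varepsilon_b,\varepsilon_a)]\,\rho_{ab}\rho_{ab}^T. \tag{B1}$$

Consider the strip $|\mathrm{Im}\,k|\le c\bar u$, $|\mathrm{Re}\,k|\le2k_c+1$. There the denominators in Eq. (19) have imaginary parts of modulus at least $u/2$, so Eq. (B1) continues analytically.

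For $x<0$ the integral (19) has the familiar closed form [22]

$$I_+(x,y)=\frac{w-S}{2\pi k^2}=\frac{P_x^2}{2\pi(w+S)},\qquad w=y-x+\frac{k^2}2-iu,\quad S^2=w^2-k^2P_x^2.$$

To fix the branch, write $w\pm kP_x=-iz_\pm$, so that $\mathrm{Re}\,z_\pm\ge u/2$. Then $S=-i\sqrt{z_+}\sqrt{z_-}$, with principal roots. Two bounds follow:

$$-\mathrm{Im}\,S\ge\sqrt{\mathrm{Re}\,z_+\,\mathrm{Re}\,z_-}\ge\frac u2,\qquad |w+S|=\tfrac12|\sqrt{z_+}+\sqrt{z_-}|^2\ge|w|.$$

The first uses the concavity of $\log\cos$. The second holds because the two roots differ in argument by less than $\pi/2$.

Suppose $x<0\le y$, so that only $I_+$ contributes to the bracket in Eq. (B1). We have $\mathrm{Re}\,w\ge[P_x^2-(\mathrm{Im}\,k)^2]/2$ and $|\mathrm{Im}\,w|\ge u/2\ge(\mathrm{Im}\,k)^2/2$. Hence $|w|\ge P_x^2/4$ and $|I_+|\le2/\pi$. The case $y<0\le x$ is analogous, and the bracket vanishes if $x,y\ge0$.

Suppose $x,y<0$. Then $I_-(y,x)=(w'-S')/(2\pi k^2)$, with $w'=x-y+k^2/2+iu$, $S'^2=w'^2-k^2P_y^2$, and $\mathrm{Im}\,S'\ge u/2$. Direct calculation gives

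$$w+w'=k^2,\qquad S^2-S'^2=-2iuk^2.$$

Since $|S-S'|\ge u$, we have $|S+S'|\le2|k|^2$. The bracket is thus at most $3/(2\pi)$ in modulus. By Eq. (5), $\|\Pi_k\|\le C$ throughout the strip.

The second step is a positivity argument in the manner of Combes and Thomas [23]. Write $k=k_1+i\kappa$, with $0<k_1\le2k_c$ and $|\kappa|\le ck_1\bar u$. Cauchy's estimate gives

$$\|\Pi_k-\Pi_{k_1}-i\kappa\,\partial_k\Pi_{k_1}\|\le C\kappa^2/\bar u^2.$$

The matrix $\Pi_{k_1}$ is non-negative, and the first-order term is anti-Hermitian. The Hermitian part of $\Pi_k$ is therefore at least $-C\kappa^2/\bar u^2$.

For small $c$, the ratio $(k_1^2+q^2)/(k^2+q^2)$ differs from 1 by at most $1/4$ for every real $q$. Equation (4) then gives $V_k=V_{k_1}^{1/2}(1+E)V_{k_1}^{1/2}$ with $\|E\|\le1/4$. Also, summing a row gives $\|V_{k_1}\|\le(2\pi/k_1)\coth(k_1h/2)\le C/k_1^2$. The Hermitian part of $V_k^{-1}$ is thus at least $\frac23V_{k_1}^{-1}\ge k_1^2/C$.

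If $c$ is small enough, the Hermitian part of $V_k^{-1}+\lambda\Pi_k$ is consequently at least $k_1^2/(2C)$ for all $0\le\lambda\le1$. By Eq. (7), $\Phi_k$ is analytic in this region, with $|\Phi_k|\le CN/k_1^2$.

Now divide $[k_{\min},k_c]$ into $O(\bar u^{-1}\log(k_c/k_{\min}))$ panels of length at most $ck\bar u$. By Eq. (8), the total error in $\int k\,\Phi_k\,dk$ is at most $CN4^{-q}\log(k_c/k_{\min})$. This is below $Nu_0^4$ for $q=O(\log(1/u_0))$.

## APPENDIX C: DETAILS ON THE LOW-FREQUENCY WEIGHT

Consider a shell $k_0\le k\le2k_0$, and let

$$\mu(\omega)=\int_{\rm shell}d^2k\int_{\Delta\le\omega}\mathrm{Tr}\,V_k\,d\sigma_k.$$

We show that $\mu(\omega)\le C\omega^2Z$ for $\omega\ge u_0$.

A transition from $(a,\mathbf p)$ to $(b,\mathbf p')$ with $\Delta\le\omega$ requires

$$-\omega\le\varepsilon_a+p^2/2\le0,\qquad0\le\varepsilon_b+p'^2/2\le\omega.$$

Each condition defines an annulus, whose area within an angular sector of opening $\varphi$ is at most $\omega\varphi$. For fixed $\mathbf p$, the momentum $\mathbf p'$ must also lie in the disk of radius $2k_0$ around $\mathbf p$. This disk subtends an angle of at most $Ck_0/p$ at the origin. The allowed area for $\mathbf p'$ is thus at most $C\omega k_0/p$. It is also at most $\min(2\pi\omega,4\pi k_0^2)\le Ck_0\sqrt\omega$.

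The first condition implies $p^2+\omega\ge(|\varepsilon_a|+\omega)/2$. The two area bounds therefore combine to

$$C\omega k_0\,(|\varepsilon_a|+\omega)^{-1/2},$$

independently of $b$. The allowed area for $\mathbf p$ is at most $2\pi\omega$.

Equation (4) gives $V_k\le V_{k_0}$ in the shell. By completeness,

$$\sum_b\rho_{ab}^TV_{k_0}\rho_{ab}=\sum_n\psi_a(n)^2(V_{k_0})_{nn}=\frac{2\pi}{k_0}.$$

Multiplying these three factors and summing over the occupied subbands gives

$$\mu(\omega)\le C\omega^2\sum_{\varepsilon_a<0}(|\varepsilon_a|+\omega)^{-1/2}\le C\omega^2Z.$$

The shell's contribution to the first term of Eq. (10) is then at most

$$C\sum_{j\ge0}8^{-j}\mu(2^ju_0)\le Cu_0^2Z.$$

There are $O(\log(1/u_0))$ shells between $k_{\min}$ and $k_c$. This gives the bound used in Sec. V.
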